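\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bg}{{\boldsymbol{g}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bS}{{\boldsymbol{S}}}
\newcommand{\bfzero}{\mathbf{0}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\boost}{\widetilde{\nabla}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\CVaR}{CVaR}
\DeclareMathOperator{\proj}{proj}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
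\DeclarePairedDelimiter{\inprod}{\langle}{\rangle}

\title{A Short Proof for Online Risk-Averse Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soma and Yoshida showed that the conditional value at risk (CVaR) of a monotone stochastic DR-submodular function can be maximized online, in polynomial time, to within a factor $1-1/e$ and an additive error $O(T^{-1/4})$, while storing $O(\sqrt{T})$ of the $T$ samples.
We give a short proof of this result by means of a simpler algorithm.
A single inequality reduces the problem to online linear optimization, with no smoothing, mini-batches, or continuous greedy.
The same proof gives error $O(T^{-1/2})$ while storing only the current sample, and it carries over to portfolios under a matroid constraint.
\end{abstract}

\section{Introduction}
\emph{Stochastic submodular maximization} asks for a good decision $\bx$ in a convex set $K\subseteq\R^n_{\ge0}$ when the reward $F(\bx;z)\in[0,1]$ has diminishing returns in $\bx$ and depends on a random scenario $z\sim\caD$.
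A \emph{risk-averse} decision maker judges $\bx$ by its mean reward over the worst $\alpha$-fraction of scenarios, where $\alpha\in(0,1]$.
This is the \emph{conditional value at risk (CVaR)}, which we take in the variational form of \citet{RU00}:
\begin{equation}\label{eq:cvar}
  \CVaR_\caD(\bx)=\max_{\tau\in\R}\Bigl\{\tau-\frac1\alpha\E_{z\sim\caD}[\tau-F(\bx;z)]_+\Bigr\}.
\end{equation}
Here $[a]_+=\max\{a,0\}$. The maximum is attained in $[0,1]$, and its value lies in $[0,1]$.

For set functions, \citet{Mae15} proved that the CVaR of a single set is hard to approximate, and \citet{OY17} turned to portfolios of sets.
\citet{Wil18} obtained an offline $(1-1/e)$-approximation for monotone continuous DR-submodular functions.
\citet{SY21} then treated the \emph{online} problem, in which $T$ i.i.d.\ scenarios arrive one at a time and $K$ is accessed through a linear optimization oracle.
Their main theorem (Theorem~5 of the arXiv version) provides a polynomial-time algorithm that stores $O(\sqrt T)$ samples and outputs $\bx\in K$ with
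\[
  \E[\CVaR_\caD(\bx)]\ge\Bigl(1-\frac1e\Bigr)\CVaR_\caD(\bx^*)-\eps_T\qquad\text{for all }\bx^*\in K,
\]
where
\begin{equation}\label{eq:SY}
  \eps_T=O\Bigl(\sqrt{\tfrac{C_\alpha GD}{\alpha}}\,n^{1/8}\,T^{-1/4}\Bigr)
  \qquad\text{or}\qquad
  \eps_T=O\Bigl(\sqrt{\tfrac{C_\alpha G_\infty}{\alpha}}\,k^{3/4}\log^{1/4}(n)\,T^{-1/4}\Bigr).
\end{equation}
In these bounds $C_\alpha=\max\{1,1/\alpha-1\}$, $D$ is the diameter of $K$, and $G$ and $G_\infty$ bound the $\ell^2$ and $\ell^\infty$ norms of the gradients.
The second bound is for integral polytopes contained in $\{\bx\in[0,1]^n:\sum_ix_i=k\}$.

\subsection{Our contributions}
\paragraph{Continuous setting}
We give a short proof of this result, with the same oracles and including both bounds in \eqref{eq:SY}.
The algorithm is part of what we simplify: we prove the guarantee for a new algorithm, \textsc{TailBoost}, and make no claim about the iterates of Soma and Yoshida's \textsc{StochasticRASCAL}.
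\textsc{TailBoost} stores one sample, and its error is at most $3(1+GD)/(\alpha\sqrt T)$.
The hypotheses that the gradients are Lipschitz, that $K$ is down-closed, and that $K$ is integral are not needed.
The only outside result in the proof is the convergence rate of the Frank--Wolfe method for a smooth concave function.

\paragraph{Discrete setting}
For portfolios of independent sets of a matroid, the argument gives error $O(T^{-1/2})$, where \citet{SY21} obtain $O(T^{-1/10})$.

\subsection{Our techniques}
For the $t$-th scenario $z_t$, write
\[
  F_t=F(\cdot\,;z_t),\qquad H_t(\bx,\tau)=\tau-\frac1\alpha[\tau-F_t(\bx)]_+ .
\]
Like \citet{SY21}, we bound the $(1-1/e)$-regret for the functions $H_t$ and then pass to i.i.d.\ samples.
To bound the regret, they smooth $H_t$, group the samples into mini-batches, and maximize over $\tau$ in each batch so as to obtain an up-concave function.
They then run a discretized continuous greedy with one perturbed-leader learner per step, and balance the four resulting errors.

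We use instead that $\alpha H_t$ is the minimum of the two functions $(\alpha-I)\tau+IF_t(\bx)$, $I\in\{0,1\}$.
In each round we keep only the one that is tight at the current point.
Its $\bx$-part is monotone and DR-submodular, so a known inequality bounds its $(1-1/e)$-regret by a linear regret.
Its $\tau$-part is already linear.
That part may be negative, which is usually an obstacle to a multiplicative guarantee.
Here the factor $1-1/e$ can simply be moved into the comparator: the threshold competes with $(1-1/e)\tau^*$ rather than with $\tau^*$.
What remains is two ordinary online linear problems.

\subsection{Related work}
The inequality just mentioned (Lemma~\ref{lem:boost}), and the estimation of its integral from one random point, are due to \citet{ZDCHY22}.
They continue the non-oblivious local search of \citet{FW14}.
\citet{PA24} developed such inequalities into a general reduction to online linear optimization.
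In their terminology, our Lemma~\ref{lem:key} shows that $H_t$ is upper-linearizable, after rescaling the comparator threshold.
We are not aware of an earlier use of this method for CVaR.
Nearby results are those of \citet{ZWD24}, who apply it to convex--submodular minimax problems, and of \citet{LHL22}, who obtain the ratio $1/2$ for nonsmooth up-concave functions.

Following the gradients of the bad scenarios only is already a feature of the algorithm of \citet{Wil18}.
The threshold is learned online by \citet{CX19} for convex losses, and by \citet{SY21} in the adversarial setting.
Our other tools are standard: follow-the-regularized-leader \citep{Haz16}, its implementation by Frank--Wolfe steps \citep{HK12}, the shifted entropy \citep{BN05}, and online-to-batch conversion \citep{CCG04}.

\subsection{Organization of this paper}
Section~\ref{sec:pre} fixes notation.
Section~\ref{sec:DR} proves the key inequality and states the algorithm and the main theorem.
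Section~\ref{sec:matroid} treats portfolios.
Appendices~\ref{app:adv} and~\ref{app:batch} complete the proof of the main theorem, and Appendix~\ref{app:matroid} proves the portfolio bound.

\section{Preliminaries}\label{sec:pre}
Throughout, $c=1-1/e$.
All rewards are defined on a fixed box that contains $K$ and has least element $\bfzero$, such as $[0,1]^n$ or $\R^n_{\ge0}$.
A continuously differentiable function $F$ on this box is \emph{monotone and DR-submodular} if $\nabla F(\bx)\ge\nabla F(\by)\ge\bfzero$ whenever $\bx\le\by$.
Such a function is concave along nonnegative directions.
Hence, writing $\vee$ for the coordinatewise maximum,
\begin{equation}\label{eq:dr}
  F(\by)\le F(\bx\vee\by)\le F(\bx)+\inprod{\nabla F(\bx),\bx\vee\by-\bx}\le F(\bx)+\inprod{\nabla F(\bx),\by}.
\end{equation}

The dual of a norm $\norm{\cdot}$ is denoted by $\norm{\cdot}_*$.
A twice differentiable function $R$ is \emph{strongly convex} on $K$ for $\norm{\cdot}$ if $\bv^\top\nabla^2R(\bx)\bv\ge\norm{\bv}^2$ for all $\bx\in K$ and all $\bv$.
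In that case $R(\frac{\bx+\by}2)\le\frac12(R(\bx)+R(\by))-\frac18\norm{\bx-\by}^2$ for $\bx,\by\in K$.

The \emph{Frank--Wolfe method} for maximizing $\Phi$ over $K$ starts at any $\bx\in K$.
In step $j=0,1,\dots$, it obtains a maximizer $\bv\in K$ of $\inprod{\nabla\Phi(\bx),\cdot}$ from the linear optimization oracle and replaces $\bx$ by $\bx+\frac2{j+2}(\bv-\bx)$.
Suppose that $\Phi$ is concave, $\nabla\Phi$ is $\lambda$-Lipschitz, and $K$ is compact and convex with diameter at most $d$, both in the Euclidean norm.
Then after $m\ge1$ steps \citep[Theorem~1]{Jag13},
\begin{equation}\label{eq:fw}
  \max_K\Phi-\Phi(\bx)\le\frac{2\lambda d^2}{m+2}.
\end{equation}

\section{CVaR Maximization of Continuous DR-submodular Functions}\label{sec:DR}
The two cases of the following assumption cover the two bounds in \eqref{eq:SY}.

\begin{assumption}\label{asmp}
The set $K$ is nonempty, compact, and convex, and has a linear optimization oracle.
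Each $F_t$ is monotone and DR-submodular with values in $[0,1]$, and we can evaluate it and its gradient.
One of the following holds, with positive constants.
\begin{itemize}
  \item[(a)] $\norm{\nabla F_t}_2\le G$, and $K$ has Euclidean diameter at most $D$.
  We then set $\norm{\cdot}=\norm{\cdot}_2$, $\Gamma=G$, and $\rho=D$.
  \item[(b)] $\norm{\nabla F_t}_\infty\le G_\infty$, and $K\subseteq\{\bx\in[0,1]^n:\sum_ix_i\le k\}$, where $1\le k\le n$.
  We then set $\norm{\cdot}=\norm{\cdot}_1$, $\Gamma=G_\infty$, and $\rho=2k\sqrt{\ln(3n/k)}$.
\end{itemize}
\end{assumption}
In both cases $\norm{\nabla F_t}_*\le\Gamma$, and $\norm{\bx-\by}\le\rho$ for $\bx,\by\in K$.
Define the \emph{boosted gradient}
\[
  \boost F(\bx)=\int_0^1e^{s-1}\nabla F(s\bx)\,ds.
\]

\begin{lemma}[\citealp{ZDCHY22}]\label{lem:boost}
For all $\bx,\by$ in the box, $\;cF_t(\by)-F_t(\bx)\le\inprod{\boost F_t(\bx),\by-\bx}$.
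\end{lemma}
\begin{proof}
By \eqref{eq:dr} at the point $s\bx$,
\[
  \frac{d}{ds}\bigl(e^{s-1}F_t(s\bx)\bigr)
  =e^{s-1}\bigl(F_t(s\bx)+\inprod{\nabla F_t(s\bx),\bx}\bigr)
  \ge e^{s-1}\bigl(F_t(\by)-\inprod{\nabla F_t(s\bx),\by-\bx}\bigr).
\]
Integrate over $s\in[0,1]$ and use $F_t(\bfzero)\ge0$.
\end{proof}

The next lemma is the only step that uses the form of $H_t$.

\begin{lemma}\label{lem:key}
Let $\bx,\bx^*\in K$ and $\tau,\tau^*\in[0,1]$.
Put $I=1$ if $F_t(\bx)<\tau$, and $I=0$ otherwise. Then
\[
  \alpha\bigl(cH_t(\bx^*,\tau^*)-H_t(\bx,\tau)\bigr)\le(\alpha-I)(c\tau^*-\tau)+\inprod{I\,\boost F_t(\bx),\bx^*-\bx}.
\]
\end{lemma}
\begin{proof}
Since $\alpha H_t(\by,\sigma)=\alpha\sigma+\min\{0,F_t(\by)-\sigma\}$ for all $\by$ and $\sigma$, we have
\[
  \alpha H_t(\bx,\tau)=(\alpha-I)\tau+IF_t(\bx),\qquad
  \alpha H_t(\bx^*,\tau^*)\le(\alpha-I)\tau^*+IF_t(\bx^*).
\]
Subtract the first relation from $c$ times the second, and apply Lemma~\ref{lem:boost}.
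\end{proof}

\subsection{TailBoost}
Algorithm~\ref{alg} runs one linear learner for each term on the right of Lemma~\ref{lem:key}.
Fix any $\bx_0\in K$.
The learner for $\bx$ uses a regularizer $R$ and a number $m$ of Frank--Wolfe steps, which in the two cases of Assumption~\ref{asmp} are
\[
  \text{(a)}\ \ R(\bx)=\tfrac12\norm{\bx-\bx_0}_2^2,\ \ m=2T;
  \qquad
  \text{(b)}\ \ R(\bx)=2k\sum_{i=1}^n\Bigl(x_i+\frac kn\Bigr)\ln\Bigl(1+\frac{nx_i}k\Bigr),\ \ m=2nT.
\]

\begin{algorithm}[ht]
\caption{\textsc{TailBoost}}\label{alg}
\begin{algorithmic}[1]
  \STATE Set $\bS\gets\bfzero$ and $h\gets0$. Draw $J$ uniformly from $\{1,\dots,T\}$.
  \FOR{$t=1,\dots,T$}
    \STATE Obtain $\bx_t$ by $m$ Frank--Wolfe steps from $\bx_0$ on $\bx\mapsto\frac{\rho}{\Gamma\sqrt T}\inprod{\bS,\bx}-R(\bx)$ over $K$.
    \STATE Set $\tau_t\gets\proj_{[0,1]}(h/\sqrt T)$.
    \STATE Receive $F_t$. Set $I_t\gets1$ if $F_t(\bx_t)<\tau_t$, and $I_t\gets0$ otherwise.
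    \STATE Draw $s_t$ uniformly from $[0,1]$ and set $\bg_t\gets I_t\,e^{s_t-1}\nabla F_t(s_t\bx_t)$.
    \STATE Set $\bS\gets\bS+\bg_t$ and $h\gets h+\alpha-I_t$.
  \ENDFOR
  \RETURN $\bx_J$.
\end{algorithmic}
\end{algorithm}

A round uses one function value, one gradient, $m$ calls to the linear optimization oracle, and $O(mn)$ further operations.
Apart from the current sample, the algorithm keeps $O(n)$ numbers.

\subsection{Convergence rate via regret bounds}
We first allow an adversary to choose each $F_t$, knowing the past and $(\bx_t,\tau_t)$, before $s_t$ is drawn.
The regret bound of \citet{SY21} for this game is $O(T^{3/4})$.

\begin{theorem}\label{thm:regret}
Under Assumption~\ref{asmp}, for any fixed $\bx^*\in K$ and $\tau^*\in[0,1]$, \textsc{TailBoost} satisfies
\[
  \E\sum_{t=1}^T\bigl(cH_t(\bx^*,\tau^*)-H_t(\bx_t,\tau_t)\bigr)\le\frac{3(1+\Gamma\rho)\sqrt T}{\alpha}.
\]
\end{theorem}

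For i.i.d.\ samples this gives the main theorem.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asmp}, for every $T\ge1$ and $\bx^*\in K$, the output $\bx$ of \textsc{TailBoost} satisfies
\[
  \E[\CVaR_\caD(\bx)]\ge\Bigl(1-\frac1e\Bigr)\CVaR_\caD(\bx^*)
  -\min\Biggl\{\frac{3(1+\Gamma\rho)}{\alpha\sqrt T},\ \sqrt{\frac{6\Gamma\rho}{\alpha}}\;T^{-1/4}\Biggr\}.
\]
\end{theorem}

The second term of the minimum equals $\sqrt{6GD/\alpha}\;T^{-1/4}$ in case~(a) and $\sqrt{12G_\infty k/\alpha}\,\ln^{1/4}(3n/k)\,T^{-1/4}$ in case~(b).
Since $C_\alpha\ge1$, Theorem~\ref{thm:main} contains both bounds in \eqref{eq:SY}, with their dependence on every parameter.

With the other parameters fixed, error $\eps$ takes $O(\eps^{-2})$ samples and $O(\eps^{-4})$ linear optimizations.
The analysis of \textsc{StochasticRASCAL} gives $O(\eps^{-4})$ of each.
Thus \textsc{TailBoost} makes more oracle calls per sample, but the same order of calls for a given accuracy.

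\section{CVaR Maximization of Discrete Submodular Functions}\label{sec:matroid}
Let each $f(\cdot\,;z):2^V\to[0,1]$ be a monotone submodular set function, with $\abs V=n$, and fix a matroid on $V$ of rank $k\ge1$.
A \emph{portfolio} $\caP$ is a distribution over independent sets.
Its CVaR is given by \eqref{eq:cvar} with the reward $\E_{X\sim\caP}f(X;z)$.

Let $K$ be the matroid polytope, and let $F(\cdot\,;z)$ be the multilinear extension of $f(\cdot\,;z)$.
Like \citet{SY21}, we assume access to its values and gradients.
It is monotone and DR-submodular \citep{CCPV11}, and its partial derivatives lie in $[0,1]$, so Assumption~\ref{asmp}(b) holds with $G_\infty=1$.

\emph{Randomized swap rounding} \citep{CVZ10} turns $\bx\in K$ into a random independent set $X$ in polynomial time.
It does not look at the objective, and $\E f(X)\ge F(\bx)$ for every monotone submodular $f$ with multilinear extension $F$.
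We run \textsc{TailBoost}, round its output $T$ times independently, and let $\bar\caP$ be the uniform portfolio on the resulting sets $X_1,\dots,X_T$.

\begin{theorem}\label{thm:matroid}
For every portfolio $\caP^*$,
\[
  \E[\CVaR_\caD(\bar\caP)]\ge\Bigl(1-\frac1e\Bigr)\CVaR_\caD(\caP^*)-\frac{4+6k\sqrt{\ln(3n/k)}}{\alpha\sqrt T}.
\]
\end{theorem}

\section{Conclusion}
Fixing the tight branch of the CVaR objective in each round splits the problem into a DR-submodular part and a linear part.
This gives the theorem of Soma and Yoshida from one inequality and standard online linear optimization, and improves the rate to $O(T^{-1/2})$.

\appendix
\section{Adversarial Setting}\label{app:adv}
\subsection{Preliminaries on online linear optimization}
We include the usual analysis of follow-the-regularized-leader, allowing inexact leaders.
The bound holds for every sequence $(\bg_t)$, so $\bg_t$ may depend on $\bx_t$, as it does in our application.

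\begin{lemma}\label{lem:ftrl}
Let $K$ be compact and convex, let $R$ be strongly convex on $K$ with $0\le R\le\rho^2$, and let $\norm{\bg_t}_*\le\Gamma$ for all $t$.
Put $\eta=\rho/(\Gamma\sqrt T)$ and $\Phi_t(\bx)=\eta\sum_{j<t}\inprod{\bg_j,\bx}-R(\bx)$.
If each $\bx_t\in K$ maximizes $\Phi_t$ over $K$ to within $\rho^2/T$, then
\[
  \sum_{t=1}^T\inprod{\bg_t,\by-\bx_t}\le3\Gamma\rho\sqrt T\qquad\text{for all }\by\in K.
\]
\end{lemma}
\begin{proof}
Let $M_t=\max_K\Phi_t$.
For $\by\in K$, strong convexity at the midpoint of $\bx_t$ and $\by$ gives $M_t\ge\frac12(\Phi_t(\bx_t)+\Phi_t(\by))+\frac18\norm{\by-\bx_t}^2$.
Therefore
\[
  \Phi_t(\by)\le M_t+\frac{\rho^2}T-\frac14\norm{\by-\bx_t}^2.
\]
Add the inequality $\eta\inprod{\bg_t,\by}\le\eta\inprod{\bg_t,\bx_t}+\eta^2\Gamma^2+\frac14\norm{\by-\bx_t}^2$, in which $\eta^2\Gamma^2=\rho^2/T$, and maximize over $\by$.
This gives $M_{t+1}\le M_t+\eta\inprod{\bg_t,\bx_t}+2\rho^2/T$.
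Since $M_1\le0$, for every $\by\in K$ we obtain
\[
  \eta\sum_{t=1}^T\inprod{\bg_t,\by}-\rho^2\le M_{T+1}\le\eta\sum_{t=1}^T\inprod{\bg_t,\bx_t}+2\rho^2.\qedhere
\]
\end{proof}

The points $\bx_t$ of Algorithm~\ref{alg} meet these hypotheses.
Clearly $\norm{\bg_t}_*\le\Gamma$.
In case~(a), $\nabla^2R$ is the identity, $0\le R\le D^2$, and the error \eqref{eq:fw} is at most $D^2/T$.
In case~(b), $\sum_i(x_i+k/n)\le2k$ on $K$.
Hence $0\le R\le4k^2\ln(1+n/k)\le\rho^2$ and, by Cauchy--Schwarz,
\[
  \norm{\bv}_1^2\le2k\sum_i\frac{v_i^2}{x_i+k/n}=\bv^\top\nabla^2R(\bx)\bv\le2n\norm{\bv}_2^2 .
\]
So $R$ is strongly convex, and \eqref{eq:fw} applies with $\lambda=2n$ and $d^2=2k$.
The error is at most $4k/T\le\rho^2/T$.

\subsection{Proof of Theorem~\ref{thm:regret}}
Apply Lemma~\ref{lem:key} at $(\bx_t,\tau_t)$.
The expectation of $\bg_t$ over $s_t$, given everything earlier, is $I_t\boost F_t(\bx_t)$. Thus
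\[
  \alpha\E\sum_{t=1}^T\bigl(cH_t(\bx^*,\tau^*)-H_t(\bx_t,\tau_t)\bigr)
  \le\E\sum_{t=1}^T(\alpha-I_t)(c\tau^*-\tau_t)+\E\sum_{t=1}^T\inprod{\bg_t,\bx^*-\bx_t}.
\]
By Lemma~\ref{lem:ftrl}, the last sum is at most $3\Gamma\rho\sqrt T$.
The threshold $\tau_t$ is the exact maximizer of $T^{-1/2}\sum_{j<t}(\alpha-I_j)\tau-\tau^2/2$ over $[0,1]$, and $\abs{\alpha-I_t}\le1$.
So the same lemma, on $[0,1]$ with $\Gamma=\rho=1$ and comparator $c\tau^*$, bounds the other sum by $3\sqrt T$. \qed

\section{Online-to-Batch Conversion and Proof of Theorem~\ref{thm:main}}\label{app:batch}
Let $\eps=c\CVaR_\caD(\bx^*)-\E[\CVaR_\caD(\bx_J)]$, and let $\tau^*\in[0,1]$ attain the maximum in \eqref{eq:cvar} for $\bx^*$.
Then $\E H_t(\bx^*,\tau^*)=\CVaR_\caD(\bx^*)$.
Since $z_t$ is independent of $(\bx_t,\tau_t)$, \eqref{eq:cvar} also gives $\E H_t(\bx_t,\tau_t)\le\E[\CVaR_\caD(\bx_t)]$.
Dividing Theorem~\ref{thm:regret} by $T$ yields the first bound,
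\[
  \eps\le\frac{3(1+\Gamma\rho)}{\alpha\sqrt T}.
\]

For the second bound, note that $F(\bx;z)\ge F(\bx^*;z)-\Gamma\rho$ for all $\bx\in K$ and all $z$.
Taking $\tau=\tau^*-\Gamma\rho$ in \eqref{eq:cvar} shows that $\CVaR_\caD(\bx)\ge\CVaR_\caD(\bx^*)-\Gamma\rho$.
As CVaR lies in $[0,1]$, it follows that $\eps\le\min\{1,\Gamma\rho\}$.
If $\eps>0$, multiplying the two estimates gives
\[
  \eps^2\le\frac{3(1+\Gamma\rho)\min\{1,\Gamma\rho\}}{\alpha\sqrt T}\le\frac{6\Gamma\rho}{\alpha\sqrt T}.
\]
This proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:matroid}}\label{app:matroid}
Let $\bx^*=\E_{X\sim\caP^*}\bfone_X\in K$.
Averaging Lemma~\ref{lem:boost} over $\by=\bfone_X$ with $X\sim\caP^*$ gives
\[
  c\E_{X\sim\caP^*}f(X;z_t)-F_t(\bx)\le\inprod{\boost F_t(\bx),\bx^*-\bx}.
\]
This is Lemma~\ref{lem:boost} with the reward of $\caP^*$ in place of $F_t(\bx^*)$.
The proofs of Lemma~\ref{lem:key}, Theorem~\ref{thm:regret}, and the first bound of Theorem~\ref{thm:main} use no other property of the number $F_t(\bx^*)$.
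So the output $\bx$ of \textsc{TailBoost} satisfies
\[
  \E[\CVaR_\caD(\bx)]\ge c\CVaR_\caD(\caP^*)-\frac{3(1+\rho)}{\alpha\sqrt T}.
\]

Now condition on $\bx$, and let $\tau$ attain the maximum in \eqref{eq:cvar} for $\bx$.
For fixed $z$, the reward $Y=\frac1T\sum_jf(X_j;z)$ of $\bar\caP$ has mean at least $F(\bx;z)$ and variance at most $1/T$ over the rounding. Hence
\[
  \E[\tau-Y]_+\le[\tau-\E Y]_++\E\abs{Y-\E Y}\le[\tau-F(\bx;z)]_++T^{-1/2}.
\]
Averaging over $z$ shows that rounding loses at most $1/(\alpha\sqrt T)$ in expected CVaR.
The total error is $(4+3\rho)/(\alpha\sqrt T)$, as claimed. \qed

\end{document}
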